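# Handle number one pieces and essential annuli

Claude

*Autonomous unpublished manuscript*

**Abstract.** Sedgwick proved that when a closed, irreducible 3-manifold of Heegaard genus $g$ is cut along a complete collection of incompressible surfaces, at most $g-2$ of the pieces have handle number greater than one. We give a short, elementary proof that makes no use of weak reduction. A piece containing an essential annulus has a spanning arc of that annulus as a handle system. An Euler characteristic count shows that at most $g-1$ pieces are acylindrical, and that if there are exactly $g-1$, then one of them has tunnel number one.

## 1 Introduction

All manifolds in this paper are compact, orientable and piecewise linear, and $g(M)$ is the Heegaard genus of a closed, connected 3-manifold $M$. By Haken's lemma [5], $g(M)$ controls the pieces obtained by cutting $M$ along essential spheres. For incompressible surfaces of positive genus, Johannson [7] and Schultens [13] bound the genera of the pieces, with bounds that involve the genera of the surfaces. Sedgwick [14] found a statement in which these genera do not appear. Its terms are defined in Section 2.

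**1.1 Theorem** (Sedgwick). *Let $M$ be a closed, irreducible 3-manifold, cut into $n$ component manifolds by a complete collection of surfaces $\mathcal F$. Then at least $n+2-g(M)$ of the component manifolds have handle number at most one.*

The proof in [14], which is the only one I have found, has two stages. The first assigns to each piece a subgraph of a Heegaard spine and bounds the total size of these subgraphs. The second shows that a subgraph of handle number one is a handle system. For that it extends the theorem of Casson and Gordon [2] to bounded manifolds and follows the resulting sequence of weak reductions in detail.

We sort the pieces instead by whether they contain an essential annulus. The Heegaard splitting is used only for the pieces that do not, and completeness only for the pieces that do.

**1.2 Theorem.** *Let $M$ be a closed, irreducible 3-manifold. Let $X_1,\dots,X_a$, $a\ge1$, be disjoint, connected, acylindrical 3-dimensional submanifolds, each with non-empty boundary that is incompressible in $M$. Then $a\le g(M)-1$. If $a=g(M)-1$, then some $X_i$ has tunnel number at most one.*

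**1.3 Proposition.** *Let $M'$ be a connected, irreducible, indecomposable 3-manifold with incompressible boundary. A spanning arc of any essential annulus in $M'$ is a handle system for $M'$.*

Neither proof uses the Casson–Gordon theorem, Haken's lemma, or Frohman's theorem on spines [4], all of which enter the argument of [14]. Two ideas from that argument are kept, and are proved here in the form we need. One is the outermost edge lemma of Scharlemann and Thompson [12], a relative of which appears in Ochiai [10]. The other is Sedgwick's plan of assembling a handlebody in an order dictated by outermost disks, with an extra unit of genus gained at the last step.

Theorem 1.2 has several predecessors. Extending work of Kobayashi [8, 9], Scharlemann and Schultens [11] used generalized Heegaard splittings to show that at most $g(M)-1$ pieces of the JSJ decomposition fail to be Seifert fibered. It is also known that a genus two manifold contains no separating acylindrical surface; see the introduction of Eudave-Muñoz and Neumann-Coto [3]. The device of contradicting minimality by pushing a surface across an inessential annulus, which we use in Section 5, appears in [3] as well.

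## 2 Preliminaries

We write $N(\cdot)$ for a closed regular neighborhood. Closed incompressible surfaces are understood to have positive genus. A properly embedded annulus is *essential* if it is incompressible and not boundary parallel. A manifold with no essential annulus is *acylindrical*.

A *compression body* $C$ is formed from $\Sigma\times I$, where $\Sigma$ is a closed connected surface, by attaching 2-handles along $\Sigma\times\{0\}$ and capping the resulting spheres with balls. We set $\partial_+C=\Sigma\times\{1\}$ and $\partial_-C=\partial C-\partial_+C$. Handlebodies are the case $\partial_-C=\emptyset$.

The next definitions are those of [14]. A properly embedded graph $\Gamma\subset M'$ is a *handle system* if its exterior is a compression body $C$ with $\partial_-C\subset\partial M'$. It is a *tunnel system* if its exterior is a handlebody. The *handle number* $h(M')$ and the *tunnel number* $t(M')$ are the least values of $\operatorname{rank}H_1(\Gamma,\partial\Gamma)$ over systems of the respective kinds. Thus $h(M')\le t(M')$.

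A manifold $M'$ with non-empty boundary is *indecomposable* if a closed, connected, incompressible surface $G\subset M'$ is boundary parallel whenever

- $g(G)\le g(F_1)$ for some component $F_1$ of $\partial M'$, or
- $g(G)<g(F_1)+g(F_2)$ for two distinct components $F_1,F_2$ of $\partial M'$.

Given a collection $\mathcal F$ of disjoint closed incompressible surfaces in $M$, the components of $\overline{M-N(\mathcal F)}$ are its *component manifolds*. The collection is *complete* if they are all indecomposable. In particular they have boundary, so a complete collection is non-empty.

We use the following classical facts; see [6] for background.

1. A two-sided incompressible surface is $\pi_1$-injective.
2. Cutting a handlebody along disjoint, properly embedded disks or incompressible surfaces yields handlebodies.
3. Let $V\cup W$ be a Heegaard splitting. Transferring a neighborhood of a boundary parallel arc of $W$ to $V$ gives a Heegaard splitting of genus one greater (*stabilization*). If properly embedded disks in $V$ and $W$ cross in exactly one point, transferring a neighborhood of the first disk to $W$ gives a Heegaard splitting of genus one less (*destabilization*).
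4. If $G$ is a closed surface, an incompressible annulus in $G\times I$ with boundary in $G\times\{0\}$ is parallel into $G\times\{0\}$ [15, Corollary 3.2].

## 3 Proof of the Main Theorem

This section derives Theorems 1.2 and 1.1 from two lemmas and Proposition 1.3, which are proved afterwards. With $M$ and the $X_i$ as in Theorem 1.2, put
$$X=X_1\cup\dots\cup X_a,\qquad Y=\overline{M-X},\qquad S=\partial X,\qquad g=g(M).$$

**Choosing the splitting.** Consider the genus $g$ Heegaard splittings $M=V\cup_HW$ for which $H$ is transverse to $S$ and $V\cap S$ is a union of disks. These exist, since $V$ may be a thin neighborhood of a spine.

Call the disks of $V\cap S$ *spots*. They cut $V$ into handlebodies, called *blocks*. A block is an *$X$-block* or a *$Y$-block* according to the side of $S$ on which it lies, and each spot belongs to one block of each kind. A handlebody contains no closed incompressible surface, so every component of $S$ contains a spot. Hence every $X_i$ contains a block, and every block has a spot.

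Let $\tau$ be the number of $Y$-blocks that are balls, and let $s$ be the number of spots. Choose the splitting to minimize $(\tau,s)$ lexicographically. Moving $X$ by an ambient isotopy is equivalent to moving the splitting, so no such move can lower $(\tau,s)$ either.

**3.1 Lemma.** *No block is a ball with only one spot, and each component of $W\cap X$ is a handlebody.*

*The proof is in Section 4.*

**Ordering the blocks.** We rebuild $V$ one block at a time. Let $\Lambda$ be the set of blocks already placed. A spot is *covered* if it belongs to a block of $\Lambda$, and *free* otherwise. A piece $X_i$ is *untouched* if it contains no block of $\Lambda$. If a block $P\notin\Lambda$ has $k$ covered spots, its *cost* is
$$c(P)=k-\chi(P)=k+\operatorname{genus}(P)-1.$$
This is the amount by which the Euler characteristic of $\bigcup\Lambda$ drops when $P$ is added.

**3.2 Lemma.** *Let $\Lambda$ be any proper subset of the set of blocks. There is a block $P\notin\Lambda$ such that $c(P)\ge0$, and such that $c(P)\ge1$ if $P$ lies in an untouched piece.*

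*The proof is in Section 5.*

**Proof of Theorem 1.2.** Start with $\Lambda=\emptyset$ and apply Lemma 3.2 until every block has been placed. The costs are non-negative and add up to $-\chi(V)=g-1$. The first block placed in each $X_i$ costs at least one. Therefore $a\le g-1$.

Let $P$ be the last block placed. All its spots are covered, so $c(P)\ge1$ by Lemma 3.1. If $a=g-1$, then the first blocks of the pieces cost exactly one each and all other blocks cost nothing. So $P$ is the first block placed in some $X_i$, and $c(P)=1$. Being also the last, it is the only block in $X_i$.

As $c(P)=1$, the block $P$ is a ball with two spots or a solid torus with one spot. It is thus a regular neighborhood of a properly embedded graph $\Gamma\subset X_i$ with $\operatorname{rank}H_1(\Gamma,\partial\Gamma)=1$. The exterior of $\Gamma$ is connected and equals $W\cap X_i$, so it is a handlebody by Lemma 3.1. Hence $t(X_i)\le1$. $\square$

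**Proof of Theorem 1.1.** The component manifolds are disjoint and irreducible, and their boundaries are incompressible in $M$. Let $X_1,\dots,X_a$ be those of handle number at least two. We must show that $a\le g(M)-2$.

Since $\pi_1(M)$ contains the group of a closed surface of positive genus, it is not cyclic, and $g(M)\ge2$. This settles the case $a=0$. If $a\ge1$, then each $X_i$ is acylindrical by Proposition 1.3, and $t(X_i)\ge h(X_i)\ge2$. Theorem 1.2 gives $a\le g(M)-2$. $\square$

## 4 Properties of the Minimal Intersection between $S$ and $V$

We first record how $\tau$ responds to a change of position.

**4.1 Lemma.** *Suppose that $X$ is moved from one position in which $V\cap S$ consists of disks to another, and that every new $Y$-block contains an old $Y$-block. Then $\tau$ does not increase. It decreases if some old $Y$-block $T$ is a ball and lies in a new $Y$-block that either is not a ball or contains a second old $Y$-block.*

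*Proof.* Blocks are $\pi_1$-injective in $V$, so an old block inside a new ball block is itself a ball. Choosing one old $Y$-block inside each new ball $Y$-block gives an injection into the set of old ball $Y$-blocks. Under the last hypothesis the choices can avoid $T$. $\square$

**4.2 Lemma.** *The surface $S\cap W$ is incompressible in $W$. The boundary of a spot is never null-homotopic in $W$.*

*Proof.* Suppose $D$ is a compressing disk for $S\cap W$. Then $\partial D$ bounds a disk $D'\subset S$, which must contain a spot. The sphere $D\cup D'$ bounds a ball $B$. Every component of $S-D'$ carries a non-trivial element of $\pi_1(M)$, so $B\cap S=D'$.

Isotope $D'$ across $B$ to $D$. This lowers $s$. If $B\subset Y$, some $Y$-blocks are lost and the rest are unchanged. If $B\subset X$, some $X$-blocks are glued to $Y$-blocks along their spots. In both cases $\tau$ does not increase, by Lemma 4.1, and minimality is contradicted.

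The components of $S\cap W$ are therefore $\pi_1$-injective in $W$. They have positive genus, so their boundary curves are not null-homotopic. $\square$

**Proof of Lemma 3.1.** If a ball block had only one spot, the boundary of that spot would bound a disk in $H\subset W$, contrary to Lemma 4.2. The second assertion follows from Lemma 4.2 and fact (2). $\square$

Now let $\Delta$ be a union of disjoint, properly embedded disks that cut $W$ into balls. Choose it transverse to $S$, with as few components of $\Delta\cap S$ as possible.

Since $S\cap W$ is incompressible, the usual innermost disk argument shows that $\Delta\cap S$ contains no circles. Its components are arcs, which we call *edges*. No edge cuts a disk off $S\cap W$: boundary compressing $\Delta$ along an outermost such disk would give a system with fewer edges that still cuts $W$ into balls. Moreover, *every spot meets an edge*. Otherwise its boundary would lie on a ball of $W$ cut along $\Delta$, contrary to Lemma 4.2.

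An edge $e$ with both ends on one spot $E$ is a *loop at $E$*. Joining its ends by an arc in $E$ gives a simple closed curve $\hat e\subset S$. The first half of the next proof is the broken edge slide of [12], written as a stabilization followed by a destabilization.

**4.3 Lemma.** *Suppose an edge $e$ has an end on a spot $E$ and cuts off a disk $\Delta_e\subset\Delta$ containing no other edge with an end on $E$. Then $e$ is a loop, and $\hat e$ is essential in $S$.*

*Proof.* Suppose $e$ joins $E$ to a different spot $E'$. The arc $\alpha=\Delta_e\cap H$ then meets $E$ only at its initial point. Let $P$ be the block along which $\alpha$ starts, and let $E^*$ be a copy of $E$ pushed slightly into $P$. Then $\partial E^*$ crosses $\alpha$ exactly once.

Stabilize by adding a thin neighborhood $N(e)$ to $V$. What remains of $\Delta_e$ crosses $E^*$ in one point, so we may destabilize by cutting along $E^*$. In the resulting genus $g$ splitting, $E$ and $E'$ have been banded together into one spot, so $s$ has decreased.

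If $P\subset X$, the only change to $V\cap Y$ is the addition of a 1-handle, namely half of $N(e)$. This does not raise $\tau$. If $P\subset Y$, then $P$ loses a collar of $E$. That collar and half of $N(e)$ form a ball attached along a disk to the $Y$-block at $E'$, so the $Y$-blocks keep their homeomorphism types. Both cases contradict minimality. Hence $e$ is a loop.

It follows that there is a loop at every spot: among the edges that meet the spot, take one that is outermost in $\Delta$.

Suppose now that some loop $f$ has $\hat f$ inessential. Then $f$ and an arc in the boundary of its spot bound a disk in $S$ whose interior misses that spot. Choose $f$ so that this disk contains as few spots as possible. It contains at least one, because $f$ does not cut a disk off $S\cap W$. A loop at such a spot lies inside the disk and cuts off a disk containing fewer spots, a contradiction. $\square$

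## 5 Estimating the Genus of $V$

Here we prove Lemma 3.2, on which the estimate of Section 3 rests. This is the only place where the $X_i$ need to be acylindrical.

**Proof of Lemma 3.2.** Suppose the lemma fails for $\Lambda$. By the formula for the cost, each block outside $\Lambda$ has one of three types:

- (a) a ball with no covered spot;
- (b) a solid torus with no covered spot, lying in an untouched piece;
- (c) a ball with exactly one covered spot, lying in an untouched piece.

We will isotope $X$ so as to lower $\tau$.

By Lemma 3.1 each of these blocks has a free spot, so some edge meets a free spot. Among all such edges take one, $e$, that is outermost in $\Delta$. It cuts off a disk $\Delta_e$ in which every other edge has both ends on covered spots. By Lemma 4.3, $e$ is a loop at a free spot $E$, and $\hat e$ is essential in $S$, hence non-trivial in $\pi_1(M)$.

Cut $\Delta_e$ along its edges and let $D$ be the resulting disk adjacent to $e$. Its boundary consists alternately of edges and arcs in $H$. Let $P$ and $T$ be the two blocks that share $E$, with $P$ on the same side of $S$ as $D$. Neither belongs to $\Lambda$, since $E$ is free. In each of two cases we show that $P$ lies in some $X_i$, and select a part $P_0$ of $P$.

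**Case 1: $e$ is the only edge of $D$.** The disk $D$ gives a homotopy of $\hat e$ into $P$, so $P$ is not a ball. Thus $P$ has type (b) and lies in some $X_i$. Let $P_0$ be $P$ with thin collars of the spots other than $E$ removed. Then $P_0\cup D$ collapses to the solid torus $P_0$ and meets $S$ in $E\cup e$.

**Case 2: $D$ has other edges.** The two arcs of $\partial D\cap H$ adjacent to $e$ run along $P$ from $E$ to a covered spot. Thus $P$ has type (c) and lies in an untouched piece $X_i$. The $Y$-block $T'$ at the covered spot of $P$ belongs to $\Lambda$, so $T'\ne T$.

Every $X$-block that meets $D$ has a covered spot. It also lies outside $\Lambda$, because $X_i$ is untouched. It therefore has type (c). Remove from each of these blocks thin collars of its free spots. What is left is a family of disjoint balls, each meeting $S$ in a single disk. Isotope $S$ across regular neighborhoods of these balls, transferring the neighborhoods from $X_i$ to $Y$.

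The $Y$-blocks only gain balls attached along disks, so $\tau$ is unchanged. The number $s$ may grow, but from here on we use only the minimality of $\tau$. Keep the names $X_i,S,T,T'$ for the new position, and replace $D$ by its part in the new $X_i$.

The collar of $E$ is now a block $P_0=E\times I$, running from the spot $E$ on $T$ to a new spot $E'$ on $T'$. The old $\partial D$ met the collars only in the two arcs leaving $e$. So the new $\partial D$ consists of $e$, two vertical arcs on $P_0$, and one arc $e'\subset S$ with both ends on $E'$. Hence $P_0\cup D$ collapses to an annulus, formed by $D$ and a vertical rectangle in $P_0$. It meets $S$ in the disjoint sets $E\cup e$ and $E'\cup e'$.

**Pushing $P_0$ out of $X_i$.** In both cases $T$ is a $Y$-block outside $\Lambda$. It therefore has type (a), and is a ball.

Let $Q$ be a regular neighborhood of $P_0\cup D$ in $X_i$. In both cases $Q$ is a solid torus that meets $\partial X_i$ in one or two annuli, with cores homotopic to $\hat e$. Since $\hat e$ is non-trivial in $\pi_1(M)$, the rest of $\partial Q$ consists of one or two incompressible annuli, properly embedded in $X_i$. They meet $V$ only in disks: one in each removed collar in Case 1, and none in Case 2.

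As $X_i$ is acylindrical, each of these annuli is parallel into $\partial X_i$ across a product region. If none of the regions contained $Q$, then $X_i$ would be the union of $Q$ with these regions. It would then be a solid torus, whose boundary is compressible. So one of the regions, $R$, contains $Q$.

Isotope $S$ across $R$, transferring $R$ to $Y$. The new surface still meets $V$ in disks. The set $V\cap R$ consists of $V\cap Q$, possibly with some removed collars and some whole $X$-blocks. Each of these contains an old spot, so every new $Y$-block contains an old one.

The new block containing the ball $T$ also contains $P_0$. In Case 1 it is not a ball, because the solid torus $P_0$ is $\pi_1$-injective in $V$. In Case 2 it contains $T'$ as well. By Lemma 4.1, $\tau$ has decreased, a contradiction. $\square$

## 6 Essential Annuli in Manifolds with Boundary

It remains to treat the pieces that contain an essential annulus. The construction is the maximal compression used by Bonahon [1], arranged to start with a disk in the annulus.

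**Proof of Proposition 1.3.** Let $A\subset M'$ be an essential annulus and $\gamma$ a spanning arc of $A$. Let $F$ be the union of the one or two components of $\partial M'$ that meet $A$. Put $Z=\overline{M'-N(\gamma)}$, and let $\Sigma$ be the component of $\partial Z$ obtained by tubing $F$ along $\gamma$.

We build a compression body $C\subset Z$ with $\partial_+C=\Sigma$. Begin with a collar of $\Sigma$ and a 2-handle along the disk $A\cap Z$. The inner boundary is now a copy of $F$, cut along $\partial A$, with two copies of $A$ inserted. Its Euler characteristic is $\chi(F)$. The curves $\partial A$ are essential in $F$, so none of its components is a sphere. Each component therefore has Euler characteristic at least $\chi(F)$.

Continue to attach 2-handles as long as the inner boundary compresses into the rest of $Z$. Any sphere that appears bounds a ball in $M'$, necessarily on the side away from $F$, and we add that ball. The process ends with a compression body $C$. The surface $\partial_-C$ is disjoint from $A$, and it is incompressible to both sides in $Z$.

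Let $G$ be a component of $\partial_-C$. Since $A$ is incompressible and disjoint from $G$, a compressing disk for $G$ in $M'$ could be made disjoint from $A$ by an innermost disk argument, and then moved into $Z$. So $G$ is incompressible in $M'$.

Compression does not raise the genus of a component, so $\chi(G)\ge\chi(F)$. If $F$ is connected, this says $g(G)\le g(F)$. If $F$ has two components $F_1,F_2$, it says $g(G)\le g(F_1)+g(F_2)-1$. As $M'$ is indecomposable, $G$ and a component of $\partial M'$ cobound a product $\Pi_G$.

The connected manifold $C\cup N(\gamma)$ contains $A$ and lies on one side of $G$. If it lay in $\Pi_G$, then $A$ would be boundary parallel by fact (4). So $\Pi_G$ is the component of $\overline{Z-C}$ beyond $G$.

This holds for every component $G$ of $\partial_-C$. Hence $Z$ is $C$ with a product attached to each such component, and $Z=C$ if there are none. It follows that $Z$ is a compression body with $\partial_-Z\subset\partial M'$, so $\gamma$ is a handle system. $\square$
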